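\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{lmm}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theorem-non}{Theorem}
\newtheorem*{corollary-non}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{context}[subsection]{Context}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\sing}[1]{\mathbf{Sing}(#1)}
\newcommand{\mf}[1]{\mathbf{MF}(#1)}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
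\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{A short proof of the structure theorem\\ for dg categories of relative singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Pippi: for a Noetherian ring $B$ and $\underline{f}\in B^n$, the objects of the dg category of relative singularities $\sing{B,\underline{f}}$ are, up to retracts, dg modules over the Koszul algebra that occupy $n+1$ consecutive degrees and have finitely generated projective terms. The required dg module is obtained in one step, as a quotient of a resolution. When $n=1$, quotients of one explicit resolution identify a dg module with its folding, which gives Orlov's comparison theorem for an arbitrary potential.
\end{abstract}

\tableofcontents

\section*{Introduction}

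Let $B$ be a commutative Noetherian ring and let $\underline{f}\in B^n$. The derived zero locus of $\underline{f}$ is the spectrum of the Koszul algebra $K=K(B,\underline{f})$. Restriction of scalars maps the singularity category of $K$ to that of $B$, and its kernel $\sing{B,\underline{f}}$ is the dg category of relative singularities. For $n=1$ this category is related to the matrix factorizations of D.~Eisenbud \cite{eis80}. The comparison is due to R.-O.~Buchweitz and D.~Orlov when $B$ is regular and $f$ is not a zero divisor (see \cite{buch,orl04}). It was extended to singular $B$ in \cite{bw12,efpo15}, and promoted to a lax monoidal $\infty$-natural transformation in \cite{brtv}.

In \cite{pi19}, M.~Pippi described the objects of $\sing{B,\underline{f}}$ for every $n$ and every $\underline{f}$. Our purpose is to give a simpler proof of his result, \cite[Theorem 2.7]{pi19}. Call a $K$-dg module \emph{strict} if it is bounded and its terms are finitely generated projective $B$-modules.

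\begin{theorem-non}{\textup{(\ref{structure})}}
Each object of $\sing{B,\underline{f}}$ is a homotopy retract of a strict $K$-dg module concentrated in $n+1$ consecutive degrees.
\end{theorem-non}

The only earlier proof we know is the original one. It first replaces a dg module by a strict one, $E$, and then shortens $E$ by one degree at a time. Each step forms the cone of $K\otimes_BE\to E$, rewrites it as the cone of a second morphism, and truncates the target of the latter.

We use instead a resolution $P$ of the given dg module and an integer $a\ll0$. The elements of $P$ of degree $<a$ and their differentials form an acyclic submodule $N$. The elements of degree $>a+n$ generate a perfect submodule $F$. As $K$ lives in degrees $[-n,0]$, these two submodules do not meet, and
\[
P/(N\oplus F)
\]
is the dg module we want. There is no preliminary strictification, no induction on the amplitude and no computation with Koszul signs.

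For $n=1$, write a $K$-dg module as $(E,d,h)$, where $h$ is the action of the Koszul generator. We also reprove the finer statement \cite[Theorem 3.8]{pi19}.

\begin{theorem-non}{\textup{(\ref{folding})}}
Let $n=1$. In $\sing{B,f}$, a strict $K$-dg module $(E,d,h)$ is naturally equivalent to its folding
\[
\bigoplus_{i}E^{2i-1}\ \overset{d+h}{\underset{d+h}{\rightleftarrows}}\ \bigoplus_{i}E^{2i},
\]
placed in degrees $-1$ and $0$.
\end{theorem-non}

The original argument is a nested induction on block matrices, together with a periodicity lemma. Ours is the observation that $E$ and its folding have resolutions which agree in low degrees. From this one deduces \cite[Corollary 3.11]{pi19}:

\begin{corollary-non}{\textup{(\ref{orlov})}}
The lax monoidal $\infty$-natural transformation $Orl^{-1,\otimes}:\sing{\bullet,\bullet}\to\mf{\bullet,\bullet}$ of \cite[\S2.4]{brtv} is an equivalence on all Landau--Ginzburg models.
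\end{corollary-non}

The tools are classical. Discarding the beginning of a resolution is the syzygy argument of \cite{buch,orl04}. Its abstract form is the fundamental domain theorem of C.~Amiot and of O.~Iyama and D.~Yang \cite{am09,iy20}, and B.~Keller suggested that the structure theorem should be related to it (see \cite[Remark 2.6]{pi19}). The closest result of this kind is due to H.~Jin \cite{jin}: over an algebraically closed field, every object of the singularity category of a proper $m$-self-injective dg algebra has a representative with cohomology in $m$ consecutive degrees. Dividing by $N$ is the usual way to obtain bounded projective models over a Koszul algebra (see \cite[\S2]{ab00}). The resolution used for $n=1$ is that of J.~Shamash and Eisenbud \cite{sh69,eis80}, lifted to $K$ as in \cite[\S2]{ab00}, and its eventual periodicity is Eisenbud's observation. Finally, H.~Becker \cite{be14} used abelian model structures to prove that folding is a Quillen equivalence between large analogues of the two categories in the corollary. What we add is that these truncations prove Pippi's theorems directly, over any Noetherian ring.

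\section{Preliminaries}

This section fixes notation and records some standard facts, with their proofs.

\begin{context}
The ring $B$ is commutative and Noetherian, and $\underline{f}=(f_1,\dots,f_n)\in B^n$ is arbitrary. This includes all the affine $n$-dimensional Landau--Ginzburg models of \cite{pi19}. Gradings are cohomological. The Koszul algebra $K$ is the exterior $B$-algebra on generators $\varepsilon_1,\dots,\varepsilon_n$ of degree $-1$, with $d\varepsilon_i=f_i$. It is a complex of finite free $B$-modules in degrees $[-n,0]$. Closed morphisms have degree $0$.
\end{context}

\subsection*{Reminders on categories of singularities}

For $R=B$ or $R=K$, let $\D(R)$ be the derived category of $R$-dg modules. Let $\D^b(R)$ be the subcategory of objects whose total cohomology is finitely generated over $B$, and let $\Perf(R)$ be the thick subcategory generated by $R$. The dg category $\sing{R}$ is the idempotent complete dg quotient of the dg enhancements of these two categories. Its homotopy category $[\sing{R}]$ is the idempotent completion of the Verdier quotient $\D^b(R)/\Perf(R)$ (see \cite{dri} and \cite[\S2.1]{brtv}).

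\begin{defn}
The \emph{dg category of relative singularities} $\sing{B,\underline{f}}$ is the full sub-dg category of $\sing{K}$ on the objects sent to zero by the restriction of scalars $\mathfrak{i}_*:\sing{K}\to\sing{B}$.
\end{defn}

\begin{notation}
Let $\cD\subseteq\D^b(K)$ consist of the dg modules which are perfect over $B$, and put $\cQ=\cD/\Perf(K)$. This is a full subcategory of $[\sing{B,\underline{f}}]$. A surjection of dg modules with source in $\cD$ and kernel in $\Perf(K)$ is an isomorphism in $\cQ$.
\end{notation}

\begin{lmm}\label{retract}
Every object $X$ of $[\sing{B,\underline{f}}]$ is a retract of an object of $\cQ$.
\end{lmm}
\begin{proof}
Choose $Y$ such that $X\oplus Y$ lies in $\D^b(K)/\Perf(K)$. The cone of $0\oplus\mathrm{id}_Y$ lies there too, so $X\oplus X[1]\simeq M$ for some $M\in\D^b(K)$. Since $\mathfrak{i}_*X=0$, the image of $M$ in $\D^b(B)/\Perf(B)$ is zero. As $\Perf(B)$ is thick, $M\in\cD$.
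\end{proof}

\subsection*{Reminders on resolutions}

\begin{defn}
A \emph{resolution} of a $K$-dg module $M$ is a quasi-isomorphism $\pi:(P,\partial)\to M$ such that $P=K\otimes_BV$ as a graded $K$-module, where each $V^i$ is a finitely generated projective $B$-module and $V^i=0$ for $i\gg0$. In particular, $P$ is a bounded above complex of finitely generated projective $B$-modules.
\end{defn}

\begin{lmm}\label{resolution}
Every $M\in\D^b(K)$ has a resolution.
\end{lmm}
\begin{proof}
We kill cycles, starting from $P=0$ and $i\gg0$. Suppose that $P$ has a finite $K$-basis and that the cone $C$ of $\pi:P\to M$ is exact in degrees $>i$. As $B$ is Noetherian, $H^i(C)$ is generated by finitely many cocycles $(-p,m)\in P^{i+1}\oplus M^i$; here $\partial p=0$ and $\pi p=dm$. For each of them, adjoin a basis element $e$ of degree $i$ with $\partial e=p$ and $\pi e=m$. This kills $H^i(C)$ and does not change $C$ in degrees $\geq i$. Repeat with $i-1,i-2,\dots$ and take the union.
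\end{proof}

\section{The structure of \texorpdfstring{$\sing{B,\underline{f}}$}{Sing(B,f)}}

In this section we prove the main theorem by cutting a resolution at both ends.

\begin{construction}\label{cut}
For a resolution $P=K\otimes_BV$ and $c\in\mathbb{Z}$, put
\[
F_c=K\otimes_BV^{>c}\subseteq P.
\]
Since $K$ lives in degrees $[-n,0]$,
\begin{equation}\label{degrees}
F_c^i=P^i\quad\text{for } i>c,\qquad\qquad F_c^i=0\quad\text{for } i\leq c-n.
\end{equation}
The first equality gives $\partial V^{>c}\subseteq F_c$, so $F_c$ is a dg submodule. It is perfect over $K$, because the filtration $F_c\supseteq F_{c+1}\supseteq\cdots$ is finite and each quotient $F_{j-1}/F_j=K\otimes_BV^j$ is a summand of a finite sum of copies of $K[-j]$.
\end{construction}

\begin{prop}\label{window}
Let $M\in\cD$. Choose a bounded complex $L$ of projective $B$-modules isomorphic to $M$ in $\D(B)$, and an integer $a$ such that $L^i=0$ for $i<a$. Then $M$ is isomorphic in $\cQ$ to a strict dg module concentrated in degrees $[a,a+n]$.
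\end{prop}
\begin{proof}
Let $P=K\otimes_BV$ be a resolution of $M$ and put
\[
N=P^{<a}\oplus\partial P^{a-1}.
\]
This is a dg submodule, because $K^0=B$ and $K^{>0}=0$. It is acyclic, because $H^i(P)=0$ for $i<a$. It lives in degrees $\leq a$, whereas $F_{a+n}$ lives in degrees $>a$ by \eqref{degrees}. The sum of the two submodules is therefore direct, hence perfect. Thus $M$ is isomorphic in $\cQ$ to
\[
E=P/(N\oplus F_{a+n}),
\]
which is concentrated in degrees $[a,a+n]$ by \eqref{degrees}.

For $i>a$, the term $E^i=(K\otimes_BV^{\leq a+n})^i$ is finitely generated and projective. The remaining term $E^a=P^a/\partial P^{a-1}$ is finitely generated and has the projective resolution $\cdots\to P^{a-1}\to P^a$. The complexes of $B$-modules $P$ and $L$ are homotopy equivalent and $L^{a-1}=0$, so for every $B$-module $W$
\[
\Ext^1_B(E^a,W)=H^{1-a}\Hom_B(P,W)\simeq H^{1-a}\Hom_B(L,W)=0.
\]
Hence $E^a$ is projective too.
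\end{proof}

\begin{thm}\label{structure}
Each object of $\sing{B,\underline{f}}$ is a homotopy retract of a strict $K$-dg module concentrated in $n+1$ consecutive degrees.
\end{thm}
\begin{proof}
By Lemma \ref{retract} it is a retract of some $M\in\cD$. Apply Proposition \ref{window} to $M$.
\end{proof}

\begin{rmk}
If $M$ is already strict and starts in degree $a$, we may take $L=M$, and we obtain the same interval of degrees as the algorithm of \cite{pi19}. The multiplication table of $K$ played no role: the proof applies to any dg $B$-algebra in degrees $[-n,0]$ with finitely generated projective terms (compare Keller's remark \cite[Remark 2.5]{pi19}).
\end{rmk}

\begin{rmk}\label{strict}
Dividing by $N$ alone gives a strict dg module $P/N$ which is isomorphic to $M$ already in $\D(K)$.
\end{rmk}

\section{Orlov's theorem}

\begin{context}
From now on $n=1$, so $K=B\oplus B\varepsilon$ with $d\varepsilon=f$. A $K$-dg module is a complex of $B$-modules $(E,d)$ with an operator $h$ of degree $-1$, the action of $\varepsilon$, such that $h^2=0$ and $dh+hd=f$.
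\end{context}

\subsection*{Matrix factorizations}

\begin{defn}
A \emph{matrix factorization} of $f$ is a $\mathbb{Z}/2$-graded finitely generated projective $B$-module $X$ with an odd endomorphism $q$ such that $q^2=f$. A \emph{closed morphism} is an even $B$-linear map commuting with $q$. It is \emph{null-homotopic} if it equals $qs+sq$ for some odd map $s$. Let $\cH$ be the category of matrix factorizations and homotopy classes of closed morphisms.
\end{defn}

As in \cite[\S2.2]{brtv}, we regard the dg category $\mf{B,f}$ of matrix factorizations up to Morita equivalence, so that $[\mf{B,f}]$ is the idempotent completion of $\cH$.

\begin{notation}
The \emph{folding} of a strict dg module $(E,d,h)$ is the matrix factorization
\[
\Phi E=(E^{\mathrm{odd}}\oplus E^{\mathrm{even}},\,d+h).
\]
Conversely, a matrix factorization $X$ defines a strict dg module $\Psi X$, with $X^{\mathrm{odd}}$ in degree $-1$ and $X^{\mathrm{even}}$ in degree $0$; the two components of $q$ serve as $d$ and $h$. Both constructions are additive functors on closed morphisms, and $\Phi\Psi=\mathrm{id}$.
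\end{notation}

\subsection*{The structure of $\sing{B,f}$ for one potential}

We begin by writing down the Shamash--Eisenbud resolution over $K$.

\begin{construction}
Let $(E,d,h)$ be strict. Put $V=\bigoplus_{j\geq0}t^jE$, where $t$ has degree $-2$, and extend $d$ and $h$ to $V$ so that they commute with $t$. Define $u:V\to V$ by $u(tv)=v$ and $u(E)=0$. Then $u$ commutes with $d$ and $h$, so the degree $1$ operator $\delta=d+uh$ satisfies
\[
\delta u=u\delta,\qquad\delta^2=fu.
\]
By these two identities, the operator
\begin{equation}\label{differential}
\partial(v+\varepsilon w)=\delta v+fw-\varepsilon(uv+\delta w)
\end{equation}
on $P(E)=K\otimes_BV=V\oplus\varepsilon V$ has square zero. Also $\partial\varepsilon+\varepsilon\partial=f$, so $P(E)$ is a $K$-dg module. Let $\pi:P(E)\to E$ be the $K$-linear map which is the identity on $E\subseteq V$ and zero on $tV$.
\end{construction}

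\begin{lmm}\label{shamash}
The map $\pi:P(E)\to E$ is a resolution.
\end{lmm}
\begin{proof}
It suffices to check $\pi\partial=d\pi$ on the elements $t^jx$ with $x\in E$. For $j=0$ both sides give $dx$, for $j\geq2$ both vanish, and $\pi\partial(tx)=\pi(t\,dx+hx-\varepsilon x)=0$.

The inclusion of complexes $E\subseteq P(E)$ is a section of $\pi$, so it remains to see that $P(E)/E$ is acyclic. Let $v+\varepsilon w$ be a cocycle modulo $E$. Adding $\partial(tw)=\delta(tw)-\varepsilon w$, we may assume that $w=0$. Then $uv=0$ by \eqref{differential}, which means that $v\in E$.
\end{proof}

\begin{thm}\label{folding}
For every strict $K$-dg module $E$ there is an isomorphism $\theta_E:E\to\Psi\Phi E$ in $\cQ\subseteq[\sing{B,f}]$, natural in the dg module $E$.
\end{thm}
\begin{proof}
Put $E'=\Psi\Phi E$, and choose $c$ such that $E$ and $E'$ vanish in degrees $<c$. For $i\leq c$, setting $t=1$ identifies $V^i=\bigoplus_{j\geq0}t^jE^{i+2j}$ with $E^{\mathrm{even}}$ or $E^{\mathrm{odd}}$, according to the parity of $i$. Between these terms, $\delta$ becomes $d+h$ and $u$ becomes the identity. By \eqref{differential}, the dg module $P(E)/F_c=K\otimes_B(V/V^{>c})$ therefore depends only on $\Phi E$. Since $\Phi E'=\Phi E$, we obtain
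\[
E\xleftarrow{\ \pi\ }P(E)\longrightarrow P(E)/F_c=P(E')/F_c\longleftarrow P(E')\xrightarrow{\ \pi\ }E'.
\]
The outer arrows are quasi-isomorphisms by Lemma \ref{shamash}, and the inner ones are surjections with perfect kernels by Construction \ref{cut}. Let $\theta_E$ be the resulting isomorphism in $\cQ$.

The equality in the middle is compatible with the projections $P/F_c\to P/F_{c-1}$, so $\theta_E$ does not depend on $c$. Given a closed morphism of strict dg modules, use the same $c$ for its source and its target. Every map in the diagram commutes with the induced morphisms, which proves naturality.
\end{proof}

To pass to an equivalence of categories we need two facts about morphisms.

\begin{lmm}\label{morphisms}
\textup{(1)} The functor $\Psi$ induces a functor $\overline{\Psi}:\cH\to\cQ$.

\textup{(2)} Every morphism in $\cQ$ between strict dg modules is a composite of closed morphisms of strict dg modules and of inverses of such morphisms.
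\end{lmm}
\begin{proof}
(1) Let $s:X\to Y$ be odd, with components $s_0:X^{\mathrm{even}}\to Y^{\mathrm{odd}}$ and $s_1:X^{\mathrm{odd}}\to Y^{\mathrm{even}}$. Then
\[
\Psi(qs+sq)=(ds_0+s_0d)+(hs_1+s_1h).
\]
The first summand is null-homotopic over $K$, since $hs_0=s_0h=0$. The second is the composite of closed morphisms $\Psi X\to K\otimes_BY^{\mathrm{even}}\to\Psi Y$, where the first map is $\varepsilon s_1$ in degree $-1$ and $s_1h$ in degree $0$, and the second is the action of $K$. The middle term is perfect, so both summands vanish in $\cQ$.

(2) A morphism in $\cQ$ is a fraction of two morphisms in $\cD$, whose common source may be taken strict by Remark \ref{strict}. So it suffices to treat a morphism $E\to E'$ in $\D(K)$ between strict dg modules. Let $P$ be the resolution of $E$ built in Lemma \ref{resolution}. It is semi-free, so the morphism is represented by closed morphisms $E\leftarrow P\to E'$ (see \cite[\S3.1]{ke94}). Form $N\subseteq P$ as in Proposition \ref{window}, with $a$ so small that $E$ and $E'$ vanish in degrees $\leq a$. Both maps kill $N$, so we may replace $P$ by the strict dg module $P/N$.
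\end{proof}

Now let $S$ be the spectrum of a regular Noetherian local ring. A Landau--Ginzburg model over $S$ is a flat $S$-scheme of finite type equipped with a function. A lax monoidal $\infty$-natural transformation
\[
Orl^{-1,\otimes}:\sing{\bullet,\bullet}\longrightarrow\mf{\bullet,\bullet}
\]
of functors on such models is constructed in \cite[\S2.4]{brtv}. We use only how it is constructed. On an affine model it is induced by the folding $\Phi$ of strict dg modules. On a general model it is obtained by Kan extension and descent, as a limit of its components at affine models.

\begin{cor}\label{orlov}
The transformation $Orl^{-1,\otimes}$ is an equivalence on every Landau--Ginzburg model over $S$.
\end{cor}
\begin{proof}
A limit of equivalences is an equivalence, so we may work with an affine model $(\mathrm{Spec}(B),f)$. Both dg categories are pretriangulated, so it suffices to consider their homotopy categories. Let $\cQ^s\subseteq\cQ$ be the full subcategory of strict dg modules. By Theorem \ref{structure}, its idempotent completion is $[\sing{B,f}]$. Hence it is enough to show that the functor $\overline{\Phi}:\cQ^s\to\cH$ induced by $Orl^{-1}$ is an equivalence.

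Lemma \ref{morphisms}(1) provides a functor $\overline{\Psi}:\cH\to\cQ^s$ with $\overline{\Phi}\,\overline{\Psi}=\mathrm{id}$. The isomorphisms $\theta_E:E\to\overline{\Psi}\,\overline{\Phi}E$ of Theorem \ref{folding} commute with closed morphisms, hence with all morphisms of $\cQ^s$ by Lemma \ref{morphisms}(2). Thus $\overline{\Psi}\,\overline{\Phi}\simeq\mathrm{id}$.
\end{proof}

\begin{rmk}
The periodicity lemma and the formulas for shifts and cones in \cite[Lemma 3.6, Corollaries 3.7 and 3.10]{pi19} were not needed. Each of them compares two strict dg modules with the same folding, so each is a special case of Theorem \ref{folding}.
\end{rmk}

\end{document}
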